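# A short elementary proof of the multicolor Turán dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imolay, Karl, Nagy and Váli proved that the multicolor Turán number $\mathrm{ex}_F(n,G)$ is $o(n^2)$ if there is a homomorphism from $G$ to $F$, and $\Theta(n^2)$ otherwise. Their theorem contains the Ruzsa–Szemerédi $(6,3)$-theorem. We give a short proof from first principles, which quotes no theorem and uses no energy, entropy or convexity inequality. The idea is to set aside disjoint sparse rectangles of the adjacency matrix and keep track of their total area. A small variation also gives a short proof of Fox's bound for the graph removal lemma.

## 1. Introduction

Let $F$ and $G$ be fixed nonempty graphs without isolated vertices. A *packing* is a family of pairwise edge-disjoint copies of $F$. A copy of $G$ in the union of a packing is *multicolor* if its edges lie in distinct members of the packing. Let $\mathrm{ex}_F(n,G)$ be the largest size of a packing on $n$ vertices with no multicolor $G$. Throughout,
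$$f=v(F),\qquad V(G)=\{1,\dots,h\},\qquad m=e(G).$$

We prove the main theorem of Imolay, Karl, Nagy and Váli [1, Theorem 1.1] in the following form.

**Theorem 1.**

**(a)** *If there is a homomorphism from $G$ to $F$, then $\mathrm{ex}_F(n,G)=o(n^2)$.*

**(b)** *Otherwise, $n^2/f^2-O(n)\le \mathrm{ex}_F(n,G)\le\binom n2$.*

*In particular, $\mathrm{ex}_F(n,G)=\Theta(n^2)$ if and only if there is no homomorphism from $G$ to $F$.*

### Previous work

In [1], part (a) is deduced from Szemerédi's regularity lemma and the accompanying embedding lemma. Part (b), with error term $o(n^2)$, is deduced from the Haxell–Rödl packing theorem [2]. Li [3] extended the theorem to hypergraphs using hypergraph regularity. Kovács and Nagy [4] showed that the exponent $2$ in (a) cannot be lowered when $G$ contains a triangle.

The difficulty lies in (a), whose case $F=G=K_3$ is the $(6,3)$-theorem of Ruzsa and Szemerédi [5]. Part (a) follows quickly from the graph removal lemma [5, 6, 7], but that only moves the work into the removal lemma. The main known proofs of that lemma use the following tools.

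| Proof | Tools |
|---|---|
| Standard (see [7, §2.1], [8, Ch. 2]) | Regular pairs; mean-square density and its monotonicity under refinement; defect Cauchy–Schwarz inequality |
| Tao [9] | Passage to an infinite probability space; conditional expectations |
| Fox [10] | Superregular tuples; a shattering lemma; entropy and a defect Jensen inequality |
| Conlon–Fox [7, §2.2] | Iterated Frieze–Kannan weak regularity; entropy increment |
| Moshkovitz–Shapira [11] | Iterated weak regularity; Pinsker's inequality; random perturbation |

The best known bound in the removal lemma is Fox's, a tower of twos of height $O_G(\log(1/\varepsilon))$. The last three proofs attain it.

### What is new

The new step is the one-paragraph proof of Lemma 2, which takes the place of the regularity lemma and of the deletion of irregular and low-density pairs.

The finitary proofs above refine a partition along sets of atypical density, and must then show that a convex function of the densities has increased. We use only rectangles of *low* density, and we set each one aside permanently. The rectangles are then disjoint, and this one fact does two jobs:

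- Their total area is at most $n^2$, so the process stops.
- Their union has low density, so few edges are lost.

We never compare the density of a pair with the densities of its subpairs. To my knowledge, this argument has not appeared before.

The other ideas are known, and we prove what we need of them. The outline of partitioning, finding a surviving copy and counting goes back to [5]. Our hole-free pairs are a variant of the one-sided dense pairs used, for example, in [12]. Fox [10] already exploited sparse subpairs, converting them into an entropy gain. Lemma 3 is a one-sided form of the usual edge-by-edge counting argument [13]. Part (b) uses the classical linear construction of a transversal design; an explicit packing for $F=C_5$ appears in [14].

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is a supplement showing that the same idea recovers Fox's bound.

## 2. Proof of Theorem 1(a)

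Fix $0<\varepsilon\le 1/2$ and put $\gamma=(\varepsilon/2)^m$. Given a graph $\Gamma$ on an $n$-element set $V$, let $E\subseteq V\times V$ be its set of ordered pairs of adjacent vertices.

- A set $D\subseteq V\times V$ is **sparse** if $|E\cap D|\le\varepsilon|D|$. A disjoint union of sparse sets is sparse.
- A **hole** in a rectangle $A\times B$ is a sparse rectangle $S\times T\subseteq A\times B$ with $|S||T|\ge\gamma|A||B|$.
- The **blocks** of a partition of $V$ are the rectangles $A\times B$, where $A$ and $B$ are parts, possibly equal. The blocks partition $V\times V$.

**Lemma 2.** *There is $K=K(\varepsilon,m)$ such that every graph $\Gamma$ has a vertex partition into at most $K$ parts in which the blocks with holes together contain at most $2\varepsilon n^2$ elements of $E$.*

*Proof.* We maintain a partition and a sparse set $D$ that is a union of blocks, starting with the partition $\{V\}$ and $D=\emptyset$. Suppose the blocks with holes contain more than $2\varepsilon n^2$ elements of $E$. At most $\varepsilon n^2$ of these lie in $D$, so the blocks outside $D$ that have holes have total size more than $\varepsilon n^2$. Choose one hole in each such block and add these holes to $D$. They are disjoint from each other and from the old $D$. Hence $D$ stays sparse, and $|D|$ grows by more than $\gamma\varepsilon n^2$. Now split the parts along the sides $S,T$ of all the chosen holes, so that $D$ is again a union of blocks. If there were $k$ parts, each is split by at most $2k$ sets, leaving at most $k4^k$ parts. Since $|D|\le n^2$, this step can be performed at most $1/(\gamma\varepsilon)$ times. The final partition is as required. ∎

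**Lemma 3.** *Let $V_1,\dots,V_h\subseteq V$ be nonempty sets, not necessarily distinct, such that $V_i\times V_j$ has no hole whenever $ij\in E(G)$. Choose $x_i\in V_i$ uniformly and independently. Then $i\mapsto x_i$ is a homomorphism $G\to\Gamma$ with probability at least $\gamma$.*

*Proof.* For $ij\in E(G)$, $S\subseteq V_i$ and $T\subseteq V_j$, we have
$$|E\cap(S\times T)|\ \ge\ \varepsilon\bigl(|S||T|-\gamma|V_i||V_j|\bigr). \tag{1}$$
Indeed, $S\times T$ is not a hole, so either it is not sparse or the right side is negative.

Order the edges of $G$. Let $p_k$ be the probability that the first $k$ edges are mapped to edges of $\Gamma$, so $p_0=1$. Let $ij$ be the $k$th edge, and condition on all $x_\ell$ with $\ell\ne i,j$. No earlier edge contains both $i$ and $j$. So the event that the first $k-1$ edges are mapped to edges has the form $\{x_i\in S,\ x_j\in T\}$, with $S,T$ possibly empty. Dividing (1) by $|V_i||V_j|$ and averaging gives
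$$p_k\ge\varepsilon(p_{k-1}-\gamma).$$
If $k\le m$ and $p_{k-1}\ge(\varepsilon/2)^{k-1}$, then $\gamma\le p_{k-1}/2$, and so $p_k\ge(\varepsilon/2)^k$. By induction, $p_m\ge\gamma$. ∎

*Proof of Theorem 1(a).* Fix a constant $L>(h^2+mhf)/\gamma$. We show that
$$\mathrm{ex}_F(n,G)\le 2\varepsilon n^2+KLn.$$
This suffices, because $\varepsilon$ is arbitrarily small and $K,L$ do not depend on $n$.

Take a packing with more than $2\varepsilon n^2+KLn$ members, and apply Lemma 2 to its union $\Gamma$. Call an edge $xy$ *bad* if $(x,y)$ or $(y,x)$ lies in a block with a hole, or if $x$ or $y$ lies in a part with fewer than $L$ vertices. There are at most $2\varepsilon n^2+KLn$ bad edges. The members of the packing are edge-disjoint, so some member $F_0$ has no bad edge.

Let $\varphi:G\to F_0$ be a homomorphism, and let $V_i$ be the part containing $\varphi(i)$. Then $|V_i|\ge L$ for every $i$, and Lemma 3 applies. So the random map $i\mapsto x_i$ is a homomorphism with probability at least $\gamma$.

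If this map is a homomorphism but does not give a multicolor copy of $G$, then either it is not injective or it sends two edges into the same member of the packing. Thus one of the following occurs.

1. We have $x_i=x_j$ for some $i\ne j$. For given $i,j$, this has probability at most $1/L$.
2. For some $ij\in E(G)$ and some $\ell\ne i,j$, the pair $x_ix_j$ is an edge of $\Gamma$, and $x_\ell$ is one of the $f$ vertices of the unique member containing that edge. For given $i,j,\ell$, this has probability at most $f/L$, because $x_\ell$ is independent of $(x_i,x_j)$.

These events have total probability at most $(h^2+mhf)/L<\gamma$. Hence the packing contains a multicolor $G$. ∎

## 3. Proof of Theorem 1(b)

The upper bound follows from edge-disjointness. For the lower bound, let $V(F)=\{1,\dots,f\}$ and $n\ge f$. Let $q$ be the largest integer with $q\le n/f$ and $q\equiv1\pmod{f!}$. Then $q>n/f-f!$.

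We use the vertex set $V(F)\times\mathbb Z_q$, which has at most $n$ elements. For $a,b\in\mathbb Z_q$, let $F_{a,b}$ be the image of $F$ under
$$u\mapsto(u,\ a+ub).$$
For distinct $u,v\in V(F)$, the difference $u-v$ is invertible modulo $q$. So any two vertices of $F_{a,b}$ determine $(a,b)$, and the $q^2$ copies are edge-disjoint.

Projection to the first coordinate is a homomorphism from their union to $F$. Since there is no homomorphism from $G$ to $F$, the union contains no copy of $G$ at all. Therefore $\mathrm{ex}_F(n,G)\ge q^2=n^2/f^2-O(n)$. ∎

This completes the proof of Theorem 1.

## 4. Supplement: Fox's bound by the same method

Lemma 2 removes one sparse rectangle from a block in each round. Removing as many as possible reduces the number of rounds to $O(m\log(1/\varepsilon))$.

**Theorem 4.** *For $0<\varepsilon\le1/2$ there is $\delta=\delta(G,\varepsilon)>0$ with the following property. If an $n$-vertex graph $\Gamma$ admits fewer than $\delta n^h$ homomorphisms from $G$, then all of them can be destroyed by deleting at most $3\varepsilon n^2$ edges. One can take $1/\delta$ to be at most a tower of twos of height $O(m\log(1/\varepsilon))$, with an absolute implied constant.*

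The dependence on $\varepsilon$ is that of Fox [10], whose stated height is $5h^4\log(1/\varepsilon)$.

*Proof.* Keep the notation of Section 2, and write each edge $ij$ of $G$ with $i<j$. Set
$$\beta=\gamma/2,\qquad t=\lceil 2m\ln(1/\varepsilon)\rceil,\qquad k_0=1,\qquad k_{s+1}=k_s4^{k_s/\beta},\qquad \delta=\beta(\varepsilon/k_t)^h.$$
The numbers $a_s=4k_s/\beta\ge4$ satisfy $a_{s+1}=a_s2^{a_s/2}\le2^{a_s}$. Also $a_0=8(2/\varepsilon)^m$, $h\le 2m$ and $1/\delta\le a_t^{h+1}$. This gives the stated bound on $1/\delta$.

**Step 1: greedy removal.** For each nonempty rectangle $Q\subseteq V\times V$, start with $H=\emptyset$. While there is a rectangle $R\subseteq Q$ such that $R\setminus H$ is sparse and has size at least $\beta|Q|$, replace $H$ by $H\cup R$. Call the final set $H(Q)$, and put $\eta(Q)=|H(Q)|/|Q|$.

The set $H(Q)$ is sparse and is a union of at most $1/\beta$ rectangles. Because the process has stopped, every rectangle $R\subseteq Q$ satisfies
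$$|E\cap R|\ge\varepsilon\bigl(|R\setminus H(Q)|-\beta|Q|\bigr). \tag{2}$$

**Step 2: counting.** Suppose that nonempty sets $V_1,\dots,V_h\subseteq V$ satisfy
$$\sum_{ij\in E(G)}\eta(V_i\times V_j)\le\tfrac12. \tag{3}$$
We claim that there are at least $\beta|V_1|\cdots|V_h|$ homomorphisms $G\to\Gamma$.

Choose $x_i\in V_i$ uniformly and independently. Let $p_k$ be the probability that $(x_i,x_j)\in E$ for each of the first $k$ edges $ij$, and $(x_i,x_j)\notin H(V_i\times V_j)$ for each of the remaining edges. By (3), $p_0\ge1/2$.

Condition on the images of all vertices except the ends $i,j$ of the $k$th edge. The requirements on the other $m-1$ edges then say that $(x_i,x_j)$ lies in some rectangle $R\subseteq V_i\times V_j$. Applying (2) and averaging gives $p_k\ge\varepsilon(p_{k-1}-\beta)$. Induction as in Lemma 3 gives $p_k\ge\frac12(\varepsilon/2)^k$. So $p_m\ge\beta$, as claimed.

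**Step 3: iteration.** Start with $\mathcal P_0=\{V\}$ and $D_0=\emptyset$. For $0\le s<t$:

- Obtain $\mathcal P_{s+1}$ by splitting the parts of $\mathcal P_s$ along the sides of the rectangles forming $H(Q)$, for all blocks $Q$ of $\mathcal P_s$.
- Obtain $D_{s+1}$ by adding to $D_s$ the sets $H(Q)$, for all blocks $Q$ of $\mathcal P_s$ outside $D_s$.

Each part of $\mathcal P_s$ is split by at most $2|\mathcal P_s|/\beta$ sets. By induction, $|\mathcal P_s|\le k_s$, and $D_s$ is a sparse union of blocks of $\mathcal P_s$.

For $z\in V\times V$, let $Q_s(z)$ be the block of $\mathcal P_s$ containing $z$. Define
$$\sigma_s(z)=\sum_{r<s}\eta(Q_r(z)),\qquad W_s=\sum_{z\notin D_s}e^{\sigma_s(z)}.$$
The function $\sigma_s$ is constant on each block $Q$ of $\mathcal P_s$. If $Q$ lies outside $D_s$, then passing from $W_s$ to $W_{s+1}$ multiplies its contribution by $(1-\eta(Q))e^{\eta(Q)}\le1$. Hence $W_t\le W_0=n^2$. It follows that the set
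$$Z=\{z\notin D_t:\ \sigma_t(z)>\ln(1/\varepsilon)\}$$
has size at most $\varepsilon n^2$.

**Step 4: deletion.** Delete every edge $xy$ for which $(x,y)$ or $(y,x)$ lies in $D_t\cup Z$. Also delete every edge meeting a part of $\mathcal P_t$ of size less than $\varepsilon n/k_t$. These two rules delete at most $2\varepsilon n^2$ and $\varepsilon n^2$ edges, respectively.

Suppose $\varphi$ is a homomorphism from $G$ to the remaining graph. Then
$$\sum_{s<t}\ \sum_{ij\in E(G)}\eta\bigl(Q_s(\varphi(i),\varphi(j))\bigr)=\sum_{ij\in E(G)}\sigma_t(\varphi(i),\varphi(j))\le m\ln(1/\varepsilon)\le \frac t2.$$
So for some $s<t$, the parts $V_i\in\mathcal P_s$ containing the vertices $\varphi(i)$ satisfy (3). Each $V_i$ contains the part of $\mathcal P_t$ containing $\varphi(i)$, and hence has size at least $\varepsilon n/k_t$. By Step 2, $\Gamma$ admits at least $\beta(\varepsilon n/k_t)^h=\delta n^h$ homomorphisms from $G$, a contradiction. ∎

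**Remark.** The usual form of the removal lemma follows. Suppose $\Gamma$ has at most $\delta'n^h$ copies of $G$, where $\delta'=(\delta/(2h^2))^h$. If $n<2h^2/\delta$, it has none. Otherwise it admits at most $h!\,\delta'n^h+h^2n^{h-1}<\delta n^h$ homomorphisms from $G$, and Theorem 4 applies.

**Corollary 5.** *There is an absolute constant $c>0$ such that, if there is a homomorphism from $G$ to $F$, then for all sufficiently large $n$,*
$$\mathrm{ex}_F(n,G)\le 3n^2\exp\bigl(-c\,(\log^* n)/m\bigr),$$
*where $\log^*$ is the iterated logarithm.*

*Proof.* Let $\Gamma$ be the union of a packing with no multicolor $G$. The estimate at the end of Section 2, with every $V_i=V$, shows that $\Gamma$ admits at most $(h^2+mhf)n^{h-1}$ homomorphisms from $G$.

Take $\varepsilon=\exp(-c(\log^*n)/m)$. If $c$ is small enough and $n$ is large, the tower in Theorem 4 has height at most $\frac12\log^*n$, so $\delta n>h^2+mhf$. Thus some set of at most $3\varepsilon n^2$ edges meets every homomorphic image of $G$ in $\Gamma$. This set contains an edge of every member of the packing, and the members are edge-disjoint. ∎
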